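# Finite-Size Deviations from Cassie's Law on Periodic and Random Substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the wetting temperature of a chemically heterogeneous substrate approaches the value given by Cassie's law as the domain size $L$ grows. We use the full interfacial Hamiltonian with dispersion forces and obtain the leading shifts, with their amplitudes, from matching bounds on the free energy. For a periodic pattern of arbitrary shape the shift is of order $\ln L/L$, and its amplitude is a weighted Cheeger constant. For a random checkerboard it is of order $\ln L/(L\sqrt{\ln\ln L})$, and for random stripes of order $1/L$. Both random substrates become wet strictly below the Cassie temperature for every $L$, although they contain arbitrarily large regions of partially wet material. We also locate the unbending line of a single patch of arbitrary shape, at and near bulk coexistence.

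## I. Introduction

According to Cassie's law [1], a composite substrate is completely wet only when all of its components are. Its wetting temperature should then be the highest of those of the pure materials. Rascón and Parry [2] examined the deviations from this rule for periodic stripes, using a minimal model with one film thickness per stripe. They also asked how the unbending transition on a single stripe [3] merges with the pre-wetting line as the stripe widens.

Regular stripes are now much better understood. For dispersion forces, the free energy of a drop on a stripe grows as the logarithm of the width [4]. This logarithm controls bridging and wetting on periodic arrays [5,6], and the shifts of wetting and pre-wetting on a single stripe have been derived and tested with density functional theory [7]. Line-tension corrections to Cassie's law have also been studied macroscopically [8]. However, the calculations for stripes rely on a first integral of the Euler-Lagrange equation, which is not available for two-dimensional patterns. The effect of randomising the stripe widths was raised as an open question in Ref. [6].

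Here we treat patterns of arbitrary shape, and two kinds of random pattern, without reducing the interfacial Hamiltonian to a few variables. To our knowledge, only the case of regular stripes was known. Section II defines the model. Sections III, IV and V deal with a single patch, periodic patterns and random patterns, respectively. The longer derivations are given in the appendices.

## II. Interfacial Model

As in Ref. [2], the equilibrium free energy is the infimum of

$$H[\ell]=\int d\mathbf r\,\Big[\frac{\Sigma}{2}(\nabla\ell)^2+W_{i(\mathbf r)}(\ell)+\Pi\,\ell\Big].\tag{1}$$

Here $i(\mathbf r)=1,2$ labels the material, $\Sigma$ is the liquid-vapour tension and $\Pi=\Delta\mu\,\delta\rho\ge0$ measures the undersaturation. Lengths are in microscopic units. Profiles are positive and Lipschitz, and by mollification it is enough to prove lower bounds for smooth ones.

We make the following assumptions, uniformly near the wetting temperature $T_1$ of material 1:

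- The $W_i$ are smooth in $\ell$ and $T$, increase with $T$, and tend to $+\infty$ as $\ell\to0$.
- As $\ell\to\infty$, $W_i=b_i(T)\ell^{-2}+O(\ell^{-3})$ and $\partial_TW_i\to0$.
- Material 1 has a first-order wetting transition. That is, $b_1(T_1)>0$, and $W_1(\ell,T_1)\ge0$ vanishes at a single point $\ell_1^\pi$, where $s_0\equiv\partial_TW_1>0$.

The first-order potentials of Ref. [2] with $p=2$ have these properties. We write $b_i=b_i(T_1)$ and, when $b_i>0$,

$$k_i=\sqrt{2\Sigma b_i}.$$

We also fix $\ell_b=2\ell_1^\pi$, so that $W_1\ge c/\ell^2$ for $\ell\ge\ell_b$. The letters $c,C$ denote positive constants independent of $L$, $\Pi$ and the system size. The natural cut-off for the thickness and its logarithm are

$$\ell_*=\min\big(L^{1/2},\Pi^{-1/3}\big),\qquad\Lambda=\ln\ell_*.\tag{2}$$

Patterns are described in the coordinate $\mathbf x=\mathbf r/L$, and $|\cdot|$ denotes area or length in these units. Material 1 occupies an open set $\Omega$, bounded locally by finitely many smooth arcs that meet only at their ends. A subset $E\subset\Omega$ is *admissible* if it is bounded in the same way, with each arc running either inside $\Omega$ or along $\partial\Omega$.

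Two inequalities are used throughout. Fix a small $\eta>0$ and call $\ell_*^{\eta}<\ell<\ell_*^{1-\eta}$ the *window*. For a weight $b(\mathbf x)>0$ and $k=\sqrt{2\Sigma b}$, we have $\frac\Sigma2(\nabla\ell)^2+b/\ell^2\ge k|\nabla\ln\ell|$. By the coarea formula, there is a contour $\partial E$ of $\ell$, at a height in the window, such that

$$\int_{\rm window}d\mathbf r\,\Big[\frac\Sigma2(\nabla\ell)^2+\frac b{\ell^2}\Big]\ge(1-2\eta)L\Lambda\int_{\partial E}k.\tag{3}$$

By Sard's theorem, we may take this contour smooth, transverse to $\partial\Omega$ and away from its corners. This is the argument of Modica and Mortola [9], which has also been applied to inverse-power potentials [10]. The factor $k\Lambda$ is the familiar logarithmically divergent line tension [11].

The second inequality holds for a bounded pattern, or per period of a periodic one:

$$|E\cap\partial\Omega|\le(1+\eta)|\partial E\setminus\Omega|+C_\eta|E\setminus\Omega|+\eta.\tag{4}$$

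To see this, discard a total length $\eta$ at the ends of the arcs of $\partial\Omega$. On the remainder, erect thin disjoint collars of normal segments pointing into material 2. A segment that starts in $E$ either meets $\partial E$ or lies wholly in $E$. These alternatives give the first two terms.

## III. Single Patch

### A. General Considerations

Let $\Omega$ be bounded, and let the surrounding material be partially wet, $\min W_2(\ell,T_1)<0$. Denote by $g_-$ and $g_+$ the infima of $W_1+\Pi\ell$ over $\ell\le\ell_b$ and $\ell\ge\ell_b$. They are attained at $\ell_-$ and $\ell_+$, with $\ell_+=\infty$ and $g_+=0$ at coexistence.

The difference $u=g_--g_+$ vanishes on the pre-wetting line $T_{\rm pw}(\Pi)$. Since $\ell_-\to\ell_1^\pi$ and $\ell_+\to\infty$ at the wetting point, we have $u=(s_0+o(1))(T-T_{\rm pw})$ there.

We subtract the thin-film free energies by setting

$$U_1=W_1+\Pi\ell-g_-,\qquad U_2=W_2+\Pi\ell-\min(W_2+\Pi\ell).$$

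Let $\tilde H$ be the resulting functional, for profiles equal to a minimiser of $U_2$ far from the patch. We shall show that

$$\inf\tilde H=-L\Lambda\,[\Phi_0(\sigma)+o(1)],\qquad\Phi_0(\sigma)=\sup_E\big(\sigma|E|-k_1|\partial E|\big).\tag{5}$$

Here $L\to\infty$ and $\Pi\to0$ at any relative rate, with $\sigma=uL/\Lambda\ge0$ bounded. The supremum is over admissible sets, including the empty one. It becomes positive when $\sigma$ exceeds $k_1h$, where

$$h=\inf_{E\subset\Omega}\frac{|\partial E|}{|E|}$$

is the Cheeger constant of the patch, a quantity also known from capillarity in tubes [12]. As a consequence, the unbending line lies at

$$\boxed{\,T_{\rm u}-T_{\rm pw}(\Pi)\simeq\frac{k_1h}{s_0L}\,\ln\min\big(L^{1/2},\Pi^{-1/3}\big)\,}\tag{6}$$

where $\simeq$ means that the ratio of the two sides tends to one.

### B. Free-Energy Bounds

*Upper bound.* Take an admissible $E$, and let $d$ be the distance from $\mathbf r\in LE$ to the boundary of $LE$. There we set

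$$\ell=\min\Big\{\sqrt{\ell_-^2+2k_1d/\Sigma},\ \ell_+\Big\}.$$

On the rest of the patch $\ell=\ell_-$, and joining this to the outer film costs $O(L)$.

Since $\Pi\ell_+\le g_+\le C\Pi^{2/3}$ for $\Pi>0$, and $d\le CL$, we have $\ell\le C\ell_*$. Where $\ell=\ell_+$, the free-energy density is $-u$. Elsewhere in $LE$ it is at most $-u+(2b_1+o(1))/\ell^2+C/\ell^3$.

For a small fixed $t$, the area within a distance $d\le tL$ of the boundary is at most $(1+\eta)L|\partial E|\,d$. Over this layer the positive terms integrate to at most $(1+2\eta)k_1L\Lambda|\partial E|$, and beyond it they give $O(L/t)$. This proves the upper bound in (5).

*Lower bound.* We have $g_-=g_++u\le C\Lambda/\ell_*^2$, which is negligible against $W_1$ for $\ell_b\le\ell\le\ell_*^{1-\eta}$. Hence:

- below the window, $U_1\ge0$ and $U_2\ge0$;
- in the window, $U_1\ge(1-o(1))b_1/\ell^2$ and $U_2\ge c+b_1/\ell^2$;
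- above the window, $U_1\ge-u$ and $U_2\ge c$.

Apply (3) with $b=b_1$, and let $E$ be the region where $\ell$ exceeds the chosen height. Then

$$\frac{\tilde H}{L\Lambda}\ge(1-3\eta)k_1|\partial E|-\sigma|E\cap\Omega|+\frac{cL}{\Lambda}|E\setminus\Omega|.$$

Since $L/\Lambda\to\infty$, inequality (4) lets us pass to the admissible set $E'=E\cap\Omega$:

$$\frac{\tilde H}{L\Lambda}\ge(1-4\eta)k_1|\partial E'|-\sigma|E'|-C\eta.\tag{7}$$

The right side is at least $-\Phi_0(\sigma)-C\eta$. Letting $\eta\to0$ completes the proof of (5).

### C. Discussion

To see that a first-order transition occurs, consider any profile within $o(L\Lambda)$ of the infimum. Let $a$ be the area of the part of $\Omega$ where $\ell>\ell_*^{1/2}$. In the window $U_i\ge cL^{\eta-1}$, so the window occupies an area $O(\Lambda L^{-\eta})$ and $a=|E'|+o(1)$. From (5), (7) and the isoperimetric inequality,

$$k_1\max\big(ha,\,2\sqrt{\pi a}\big)-\sigma a\le-\Phi_0(\sigma)+o(1).$$

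Thus $a$ is either $o(1)$ or at least $4\pi k_1^2/\sigma^2-o(1)$. The first alternative holds for $\sigma<k_1h$ and the second for $\sigma>k_1h$. The covered area therefore jumps at $\sigma=k_1h+o(1)$, which is (6).

For a unit square $h=2+\sqrt\pi$ [12]. Inserting the stripe value $h=2$ at $\Pi=0$ gives the shift implied by the drop free energy of Ref. [4].

Equation (6) shows that, near coexistence, the pre-wetting line is approached from above for every patch shape. This extends "scenario A" of Ref. [2]. The appendix of that paper finds a power-law growth of the drop free energy at $p=2$, and places the marginal range of the forces at $p=3$. Its quadrature in fact gives an integration constant ${\cal P}\sim L^{-2p/(p+2)}$, so the marginal case is $p=2$, in agreement with Ref. [4].

## IV. Periodic Patterns

### A. General Considerations

From now on $\Pi=0$, so $\Lambda=\frac12\ln L$. Material 2 is now completely wet at $T_1$, meaning that $W_2(\ell,T_1)>0$ for all $\ell$ and $b_2>0$. Material 1 covers a fraction $0<\gamma<1$ of the substrate, and Cassie's law predicts $T_{\rm w}=T_1$. For $T<T_1$ we define

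$$s=-\min W_1\simeq s_0(T_1-T),\qquad\sigma=sL/\Lambda.$$

Let $\omega=\Sigma(\cos\theta-1)$ be the free energy per unit area. We note three facts:

- A very thick flat film shows that $\omega\le0$. The substrate is wet when $\omega=0$. Since $\omega$ is non-decreasing in $T$, this defines $T_{\rm w}$.
- In the coordinate $\mathbf x$, the size $L$ enters the free energy per unit area only through the stiffness $\Sigma/L^2$. Hence $T_{\rm w}$ is non-decreasing in $L$.
- For a periodic pattern, one period suffices. Given a profile on $n\times n$ periods, sort its $n^2$ translates pointwise by height. The sorted profiles have the period of the pattern and the same total free energy.

For an admissible set, we weight each piece of boundary according to the material just outside it:

$$F(E)=k_1|\partial E\cap\Omega|+k_2|\partial E\cap\partial\Omega|.\tag{8}$$

Fix such a set and a small $\zeta>0$, and let $\ell_\infty^2\ge L$. Appendix A constructs a profile equal to $\ell_\infty$ outside the $\zeta$-neighbourhood of $E$. As $L\to\infty$ and $T\to T_1$, its free energy within that neighbourhood is at most

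$$-sL^2|E|+\tfrac12L\ln L\,[F(E)+o(1)]+C\ell_\infty^2.\tag{9}$$

For a lower bound, let $B=\{\mathbf x\in\Omega:\ell<\ell_b\}$ be the bound region. Define $H^+$ by adding $s+1/L$ to the potential on $B$, so that

$$H=H^+-(\sigma+1/\Lambda)L\Lambda|B|.$$

The modified potential is at least $c/(L+\ell^2)$ everywhere, and at least $c/(1+\ell^2)$ outside $B$.

Apply (3) with $b=b_{i(\mathbf r)}$, and now let $E$ be the region where $\ell$ lies *below* the chosen height. Then $B\subset E\cap\Omega$ and $H^+\ge(1-3\eta)L\Lambda\int_{\partial E}k$. Also $H^+\ge cL^{1+\eta}|E\setminus\Omega|$, because $\ell^2<L^{1-\eta}$ on $E$. Applying these bounds to fractions $1-2\eta$ and $\eta$ of $H^+$ gives, for large $L$,

$$\frac H{L\Lambda}\ge(1-5\eta)\int_{\partial E}k+2L^{\eta/2}|E\setminus\Omega|-\Big(\sigma+\frac1\Lambda\Big)|B|+\frac{\eta H^+}{L\Lambda}.\tag{10}$$

Neither (9) nor (10) requires periodicity.

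### B. Cassie's Law

Let $\Omega$ have period one in both directions, and define

$$\Phi(\sigma)=\sup_E\big(\sigma|E|-F(E)\big),\qquad\chi=\inf_E\frac{F(E)}{|E|}.$$

For bounded $\sigma$, Cassie's law is replaced by

$$\Sigma(1-\cos\theta)=\frac{\ln L}{2L}\,[\Phi(\sigma)+o(1)].\tag{11}$$

The wetting transition is first-order, and occurs at

$$\boxed{\,T_1-T_{\rm w}\simeq\frac{\chi}{2s_0}\,\frac{\ln L}{L}\,}\tag{12}$$

Cassie's law itself would give $\Phi=\gamma\sigma$, which is the leading behaviour of $\Phi$ for large $\sigma$.

To derive these results, first use (9) with $\ell_\infty^2=L$. The flat part of the profile costs $O(L)$, so $\inf H\le-L\Lambda[\Phi(\sigma)-o(1)]$. In particular, the substrate is partially wet for fixed $\sigma>\chi$. Conversely, (10) and (4) give, with $E'=E\cap\Omega$,

$$\frac H{L\Lambda}\ge(1-6\eta)F(E')-\sigma|E'|-C\eta.\tag{13}$$

This proves (11).

For (12) we need $\omega$ to vanish exactly when $\sigma<\chi$. Suppose that a profile has $H<0$. By (10), $|E\setminus\Omega|\to0$, so $|E|$ stays away from one. The isoperimetric inequality on the torus then gives $|\partial E|\ge c\sqrt{|E|}\ge c\sqrt{|B|}$. Returning to (10), we find

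$$|E'|\ge|B|\ge a_0>0,$$

with $a_0$ independent of $\eta$ and $L$. If $\sigma\le\chi-\varepsilon$, the right side of (13) is at least $(\varepsilon-6\eta\chi)a_0-C\eta$. This is positive for small $\eta$, a contradiction. Equation (12) follows. The bound $|B|\ge a_0$ also shows that the bound fraction of the surface vanishes discontinuously at $T_{\rm w}$.

### C. Examples

Put $k_m=\min(k_1,k_2)$. For stripes of width $w$, a transverse line that meets $E$ crosses $\partial E$ at least twice, so $\chi\ge2k_m/w$. The stripe itself, or a slightly narrower one, shows that equality holds. Equation (12) then has the logarithmic form found in Refs. [5,6]. For discs of radius $w$, the isoperimetric inequality likewise gives $\chi=2k_m/w$.

For patterns made of squares, we introduce the convex set

$$K=\{\mathbf z:\ |\mathbf z|\le k_1,\ |z_x|\le k_2,\ |z_y|\le k_2\}.\tag{14}$$

Its area is $\pi k_1^2$ if $k_2\ge k_1$, and $4k_2^2$ if $k_2\le k_1/\sqrt2$. Between these limits,

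$$|K|=\pi k_1^2-4k_1^2\arccos(k_2/k_1)+4k_2\sqrt{k_1^2-k_2^2}.$$

Let $P_K(E)=\int_{\partial E}\max_{\mathbf z\in K}\mathbf z\cdot\boldsymbol\nu$, where $\boldsymbol\nu$ is the outward normal. The integrand is at most $k_1$, and at most $k_2$ on edges parallel to the axes. For bounded admissible $E$ it follows that

$$F(E)\ge P_K(E)\ge2\sqrt{|K||E|},\tag{15}$$

the last step being Wulff's inequality [13].

Kawohl and Novaga [14] showed that, in a bounded planar convex domain, the least value of $P_K(E)/|E|$ is $1/t$. Here $t$ is fixed by $|\Omega_t|=t^2|K|$, with $\Omega_t=\{\mathbf x:\mathbf x+tK\subset\Omega\}$, and the optimal set is $\Omega_t+tK$.

For a square of side $w$, $\Omega_t$ is a square of side $w-2k_mt$. On the optimal set $F=P_K$, after an arbitrarily small contraction if $k_2>k_1$. Therefore

$$\chi=\frac{2k_m+\sqrt{|K|}}{w}\tag{16}$$

for arrays of squares, including the regular checkerboard. The optimal set has rounded corners precisely when $b_2>b_1/2$, and the perimeter-to-area estimate $4k_m/w$ is then too large.

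When $\Omega$ has several components, $\chi$ is the least of their individual values. To leading order, $T_{\rm w}$ is thus set by the most favourable domain and not by the area fraction.

## V. Random Patterns

### A. General Considerations

Divide the substrate into cells, which are either squares of side $L$ or stripes of width $L$. Each cell independently consists of material 1 with probability $\gamma$. We take $2^J$ cells along each patterned direction, with periodic boundary conditions. The free energy $\omega$ is the limit of the disorder average as $J\to\infty$, taken before $L\to\infty$. Our bounds apply to both the upper and the lower limit.

These substrates contain arbitrarily large regions of material 1, so $\chi=0$. The usual rare-region argument [15] would then suggest that $T_{\rm w}=T_1$ exactly. We find instead, for the random checkerboard,

$$\boxed{\,T_1-T_{\rm w}\simeq\frac1{s_0}\sqrt{\frac{|K|\ln(1/\gamma)}{2\ln\ln L}}\;\frac{\ln L}{L}\,}\tag{17}$$

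and, for random stripes,

$$\boxed{\,T_1-T_{\rm w}\simeq\frac{\bar k\,\ln(1/\gamma)}{s_0L}\,}\tag{18}$$

where $\bar k=\sqrt{2\Sigma\bar b}$ and $\bar b=\gamma b_1+(1-\gamma)b_2$.

Since $T_{\rm w}$ is non-decreasing in $L$, it follows that $T_{\rm w}<T_1$ for *every* cell size and every $\gamma<1$.

### B. Discussion

The proofs are in Appendices B and C. Here we describe the mechanism. Binding the interface to a rare region also holds it down over the large area separating that region from the next one, and the long-ranged repulsion makes this expensive.

On the checkerboard, clusters of $N$ cells are about $D=\gamma^{-N/2}$ cells apart. Holding the interface down costs roughly $LD$ per cluster. The gain is of order $L\Lambda$, up to powers of $N$. Only clusters with $D\lesssim\Lambda$ are therefore useful. By (15), their best shape is that of $K$. The largest useful size and the corresponding threshold are

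$$N=\frac{2\ln\Lambda}{\ln(1/\gamma)},\qquad\sigma_c=2\sqrt{|K|/N},\tag{19}$$

which gives (17). The main work in the proof is to exclude cooperation between clusters that happen to lie close together, on any length scale.

For stripes, a run of $j$ cells gains $sLj$ per unit length. The drop that reaches the next such run spans about $\gamma^{-j}$ cells and costs $\bar kj\ln(1/\gamma)+O(\ln L)$. Gain and cost are both linear in $j$, so the $\ln L$ term drops out for long runs. A similar balance is known for random heteropolymers [16].

## VI. Conclusions

We have obtained the leading deviation from Cassie's wetting temperature for three classes of substrate:

| Pattern | $s_0(T_1-T_{\rm w})$ as $L\to\infty$ |
|---|---|
| Periodic, any shape | $\dfrac\chi2\,\dfrac{\ln L}L$ |
| Random checkerboard | $\sqrt{\dfrac{\lvert K\rvert\ln(1/\gamma)}{2\ln\ln L}}\,\dfrac{\ln L}L$ |
| Random stripes | $\dfrac{\bar k\ln(1/\gamma)}L$ |

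The entries depend on the potentials only through the two Hamaker constants. We have also located the unbending line of an arbitrary patch throughout the crossover $\Pi\sim L^{-3/2}$.

These results concern the mean-field functional (1), with dispersion forces and first-order wetting of material 1. We have not determined the corrections, and the convergence in (17) is likely to be very slow. The strict inequality $T_{\rm w}<T_1$, on the other hand, holds at all sizes. The order of the transition on random substrates and the influence of thermal fluctuations are left open.

## Appendix A: Trial Profile

We derive (9). Let $d$ be the distance from $\mathbf r$ to $LE$, and $d_i$ the distance to the part of its boundary facing material $i$. Set $\ell=\ell_-$ on $LE$. Outside, set

$$\ell_0^2=\ell_-^2+\frac2\Sigma\min(k_1d_1,k_2d_2),\qquad\ell=\min\Big\{\ell_\infty,\ \max\Big(\ell_0,\frac{\ell_\infty d}{\zeta L}\Big)\Big\}.$$

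The set $LE$ contributes $-sL^2|E|$. For $0<d<\zeta L$, the density is at most

$$\frac\Sigma2(\nabla\ell_0)^2+\frac{b_i(T)}{\ell_0^2}+C\Big(\frac1{\ell_0^3}+\frac1{\ell_\infty^2}+\frac{\ell_\infty^2}{L^2}\Big).$$

The bracket integrates to $O(\ell_\infty^2)$. The first two terms are bounded everywhere by $C/(1+d)$.

Remove a length $\eta L$ from both ends of each boundary arc. For small fixed $t$, the outward collars of depth $tL$ over the remaining arcs are disjoint. Each lies in the material $i$ faced by its arc, and there $\ell_0^2=\ell_-^2+2k_id/\Sigma$. The first two terms then equal $(2b_i+o(1))/\ell_0^2$, so the collars contribute at most $(1+Ct+o(1))\frac12F(E)L\ln L$.

Any other point with $d<tL$ is nearest to one of the removed pieces. Such points, out to a distance $d$, cover an area of at most $C(\eta Ld+d^2)$. They contribute at most $C\eta L\ln L+O(L)$. Points with $d\ge tL$ contribute $O(L/t)$. Letting $L\to\infty$, then $t\to0$ and $\eta\to0$, gives (9).

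## Appendix B: Random Checkerboard

Fix a small $\varepsilon>0$, on which constants may now depend, and define $N$ and $\sigma_c$ by (19). By monotonicity in $T$, it suffices to consider $\sigma=(1\pm\varepsilon)\sigma_c$ for large $L$.

### 1. Partial wetting at $\sigma=(1+\varepsilon)\sigma_c$

Choose $\lambda$ with $\lambda k_2$ an integer and $\lambda^2|K|\simeq(1-\varepsilon)N$. Then $\lambda\to\infty$ and $\sigma\lambda\to2(1+\varepsilon)\sqrt{1-\varepsilon}>2$.

Centre $\lambda K$ on a lattice vertex, and define a *motif* by prescribing the cells that meet its $\zeta\lambda$-neighbourhood. If $k_2\ge k_1$, they are all of material 1. Otherwise they are of material 1 inside the square $|x|,|y|<\lambda k_2$ and of material 2 outside it. For small $\zeta$, the probability of the motif is at least

$$\gamma^{\lambda^2|K|}e^{-C\zeta\lambda^2-C\lambda}\ge\Lambda^{-2+\varepsilon}.$$

On the scale $\lambda L$ the motif is a fixed pattern. The weight in (8) equals $\mathbf z\cdot\boldsymbol\nu$ all along $\partial K$, so $F(K)=2|K|$ by the divergence theorem.

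Tile the substrate with blocks whose side, in cells, is the power of two in $[\Lambda,2\Lambda)$. Each block offers at least $c\Lambda^2/\lambda^2$ disjoint positions, so it contains a motif with probability tending to one. Use (9), at scale $\lambda L$ and with $\ell_\infty^2=L\Lambda$, on one motif in each such block. Elsewhere take $\ell=\ell_\infty$, which costs at most $CL\Lambda$ per block. The mean free energy per block is then at most

$$L\Lambda\big[C-\lambda|K|(\sigma\lambda-2-o(1))\big]<0.$$

Hence $\omega<0$.

### 2. Complete wetting at $\sigma=(1-\varepsilon)\sigma_c$

Take any profile and apply (10) with $\eta=\varepsilon/28$.

*Cutting $E$ into pieces.* Let $R$ be the least power of two above $4\max(k_1,k_2)/(\eta\sigma)$, so that $R=O(\sqrt N)$. Averaged over its translations, a square grid of spacing $R$ has length $2|E|/R$ inside $E$. Some generic translate therefore cuts $E$ into pieces $E_j$, one per grid square, with

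$$\sum_j\int_{\partial E_j}k\le\int_{\partial E}k+\eta\sigma|E|.$$

Since $1/\Lambda\le\eta\sigma$, inequality (10) becomes

$$\frac H{L\Lambda}\ge\sum_jG_j+\frac{\eta H^+}{L\Lambda},\tag{B1}$$

where

$$G_j=(1-5\eta)\int_{\partial E_j}k+L^{\eta/2}|E_j\setminus\Omega|-(1+2\eta)\sigma|E_j\cap\Omega|.$$

Every piece satisfies $G_j\ge-2\sigma R^2\ge-C\sqrt N$.

*Favourable pieces are large.* Suppose that $G_j<0$, and put $E_j'=E_j\cap\Omega$. Then

$$|\partial E_j|\le C\sigma|E_j'|\le C\sqrt N,\qquad|E_j\setminus\Omega|\le C\sqrt N\,L^{-\eta/2}.$$

The first of these, with the isoperimetric inequality, gives $|E_j'|\ge cN$.

In a cell $Q$ of material 2, we repeat the argument for (4) using four disjoint rectangles of depth $\delta$. This gives

$$|E_j\cap\partial Q|\le|\partial E_j\cap Q|+|E_j\cap Q|/\delta+8\delta.$$

Take $\delta=L^{-\eta/4}$ and sum over at most $(R+1)^2$ cells. The result is $F(E_j')\le\int_{\partial E_j}k+o(1)$. By (15),

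$$(1-5\eta)\Big(2\sqrt{|K||E_j'|}-o(1)\Big)<(1+2\eta)\sigma|E_j'|.$$

With our choices of $\sigma$ and $\eta$, this implies $|E_j'|\ge(1+\frac32\varepsilon-o(1))N$.

*Favourable pieces lie on rare clusters.* Let $A_j$ be the set of cells more than half covered by $E_j$. These cells are all of material 1, and different $A_j$ are disjoint. The relative isoperimetric inequality in single cells gives $|E_j|\le|A_j|+C|\partial E_j|$. The same inequality in pairs of adjacent cells shows that $A_j$ has at most $C|\partial E_j|$ boundary edges.

Thus $A_j$ has at least $(1+\varepsilon)N$ cells, has at most $C\sqrt N$ boundary edges, and fits in a square of side $R+1$. Call any set of cells with these three properties a *candidate*, and call it a *trap* if it consists entirely of material 1. In each candidate, single out one cell as its *anchor* by a fixed rule.

A candidate is determined by its boundary edges. The number of candidates with a given anchor is therefore at most

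$$m=(CR^2)^{C\sqrt N}=\Lambda^{o(1)}.$$

Each is a trap with probability at most $\gamma^{(1+\varepsilon)N}=\Lambda^{-2-2\varepsilon}$. If $D$ is the least power of two above $\Lambda^{1+\varepsilon/2}$, then

$$D^2m\,\gamma^{(1+\varepsilon)N}\le1.\tag{B2}$$

*Counting on all scales.* Consider a non-empty family of $\tau$ disjoint traps. The dyadic squares of sides $D,2D,\dots,2^J$ that contain one of its anchors form a rooted tree. Let $n$ be its number of vertices. There are at most $16^n$ such trees, since each vertex selects a subset of its four children.

Fix a tree. At most $nD^2m$ candidates are anchored in its leaves, and disjoint candidates are independent. By (B2), the probability that $10n$ disjoint ones are all traps is at most

$$\frac{n^{10n}}{(10n)!}\le\Big(\frac e{10}\Big)^{10n}.$$

Now $16(e/10)^{10}<10^{-4}$, and every tree has $n\ge J-\log_2D$. Summing over trees shows that, with probability tending to one as $J\to\infty$, *every* such family satisfies

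$$\tau<10n.\tag{B3}$$

*The cost of a tree.* Take the family of the $A_j$ with $G_j<0$. If it is empty, (B1) already gives $H\ge0$. Otherwise put $v=\sqrt{1+\ell^2/L}$. The lower bound on the modified potential gives

$$H^+\ge cL\int d\mathbf x\,\big[(\nabla v)^2+v^{-2}\big].$$

Consider a square of the tree, of side $S$, in which $v$ has mean $\bar v$. Since it contains an anchor, $v\le2$ on a subset of area at least $\frac12$. Jensen's inequality gives $\int v^{-2}\ge S^2/\bar v^2$.

If $\bar v\ge4$, we also use the Poincaré-Sobolev inequality $\|v-\bar v\|_q\le C_qS^{2/q}\|\nabla v\|_2$ with $q=8/\varepsilon$. It gives $\int(\nabla v)^2\ge c\bar v^2S^{-\varepsilon/2}$. Whatever the value of $\bar v$, the square therefore contributes at least $cLS^{1-\varepsilon/4}$ to $H^+$.

Squares of equal side are disjoint, so the tree has at most $CH^+/(LS^{1-\varepsilon/4})$ squares of side $S$. Summing this geometric series over $S$ yields

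$$H^+\ge cnLD^{1-\varepsilon/4}\ge cnL\Lambda^{1+\varepsilon/8}.\tag{B4}$$

Finally, (B1), (B3) and (B4) give

$$\frac H{L\Lambda}\ge n\big(c\Lambda^{\varepsilon/8}-C\sqrt N\big)>0,$$

because $N=O(\ln\Lambda)$. With probability tending to one, no profile has negative free energy. In the remaining samples the free-energy density is at least $-s$. Hence $\omega=0$, and (17) follows.

## Appendix C: Random Stripes

Variation along the stripes cannot lower the free energy, so we consider profiles $\ell(x)$. With $v=\ell/\sqrt L$, the free energy per unit length is

$$H=\int dx\,\Big[\frac\Sigma2v'^2+LW_{i(x)}(\sqrt L\,v)\Big].$$

Let $b(x)=b_{i(x)}$, and fix a small $\eta$, on which constants may depend.

### 1. Partial wetting at $sL=(1+4\eta)\bar k\ln(1/\gamma)$

Fix a large $L$ and divide the substrate into blocks of $n$ cells. With probability tending to one as $n\to\infty$, a block has two properties:

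- Its middle third contains a run of $\lfloor(1-\eta)\ln n/\ln(1/\gamma)\rfloor$ cells of material 1.
- By Hoeffding's inequality, the mean of $b$ over every subinterval longer than $(\ln n)^2$ is at most $(1+\eta)\bar b$.

In such a block, let $t$ be the distance to the run and take

$$\ell^2=\ell_-^2+\frac{2\bar kL}\Sigma\min(t,n/3).$$

In the other blocks, take $\ell$ constant and equal to the same maximum height. The flat parts cost $O(1)$ per block.

For $1<t<n/3$, the density in $H$ is $\Sigma(\bar b+b)/(2\bar kt)$, with a relative error that is small for large $L$. Integrating by parts, the two flanks cost at most $(1+2\eta)\bar k\ln n+O(\ln L+\ln\ln n)$. The run gains $(1-\eta)(1+4\eta)\bar k\ln n-O(1)$. The gain dominates for large $n$, so $\omega<0$.

### 2. Complete wetting at $sL=(1-5\eta)\bar k\ln(1/\gamma)$

Given a profile, call a cell *pinned* if it is of material 1 and contains a point with $\ell<\ell_b$. Mark one such point in each pinned cell. Adding $s$ to the potential on pinned cells makes it non-negative everywhere. Thus $H=H^\circ-sL\times(\text{number of pinned cells})$, where $H^\circ$ has a non-negative density.

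A *gap* is a maximal sequence of $g\ge1$ unpinned cells. Let $I$ be the contribution to $H^\circ$ from the interval between the two marked points adjacent to it. We bound $I$ in two ways.

First, $W\ge c/(1+\ell^2)$ on unpinned cells. Either $\ell\le L^{1/4}$ throughout the gap, which costs at least $c\sqrt L$, or $\ell$ climbs from $\ell_b$ to $L^{1/4}$. In both cases

$$I\ge c\ln L.\tag{C1}$$

Second, measure $t$ from one end of the gap, and set

$$X=\max\Big\{1,\ \max_{0\le t\le g/2}\int_0^t\big[(1-\eta)\bar b-b\big]\Big\}.$$

The integral is a random walk with bounded steps and negative drift, so every moment of $X$ is bounded uniformly in $g$.

Let $V(t)$ be the larger of $\sqrt X$ and the running maximum of $v$ from the marked point. Then $|V'|\le|v'|$, and $LW\ge(1-o(1))b/V^2$ in the gap. Since $V^{-2}$ is non-increasing and at most $1/X$, integration by parts gives

$$\int_0^{g/2}\frac b{V^2}\ge(1-\eta)\bar b\int_0^{g/2}\frac1{V^2}-1.$$

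Extending the last integral back to the marked point, where $V=\sqrt X$, changes it by at most one. This half of $I$ is therefore at least

$$\int\Big[\frac\Sigma2V'^2+\frac{(1-2\eta)\bar b}{V^2}\Big]-C\ \ge\ (1-2\eta)\bar k\ln\frac{V(g/2)}{\sqrt X}+\frac{cg}{V(g/2)^2}-C.$$

Here a fraction $\eta$ of the potential term was kept aside, and the rest was combined with the gradient term as in (3).

Minimise over $V(g/2)$, and add the other half of the gap, with its own variable $X'$. Combining the result with (C1), using weights $1-\eta$ and $\eta$, gives

$$I\ge(1-3\eta)\bar k\ln g-\bar k\ln(XX')+c\ln L-C.\tag{C2}$$

Now put $1/\beta=(1-4\eta)\bar k$. Using (C2), we bound $e^{-\beta\inf H}$ by a sum over all divisions of the ring into gaps and runs of material 1. The factors in each term depend on disjoint sets of cells, so the disorder average factorises. One run followed by one gap has total weight at most

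$$z=CL^{-c\beta}\sum_{j\ge1}\big(\gamma e^{\beta sL}\big)^j\sum_{g\ge1}g^{-(1-3\eta)/(1-4\eta)}.$$

Both series converge and are independent of $L$, so $z\le\frac12$ for large $L$. There are $2^J$ starting positions, and the divisions with no pinned cells or no gaps each contribute at most one. Hence

$$\big\langle e^{-\beta\inf H}\big\rangle\le2+2^J\sum_{n\ge1}z^n\le2+2^J.$$

By Jensen's inequality, $\langle\inf H\rangle\ge-CJ$, which is negligible against the system size $2^J$. Thus $\omega=0$, and (18) follows.
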